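\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\bar{M}}
\newcommand{\bg}{\bar{g}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bmm}{\bar{m}}

\title[Weak-strong uniqueness of Ricci flow]{Weak-strong uniqueness of Ricci flow\\ among super Ricci flows}
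\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53E20; Secondary 58J35}
\keywords{Super Ricci flow; M\"uller quantity; Weak-strong uniqueness; $\mathbb{F}$-convergence}

\begin{document}

\begin{abstract}
We prove a weak-strong uniqueness principle for Ricci flow. Consider non-collapsed super Ricci flows with non-negative M\"uller quantity whose volume elements grow at a bounded rate. Suppose that their initial data converge, in an $L^1$ sense, to a smooth closed Riemannian manifold. We show that they converge to the Ricci flow of this manifold, for as long as that flow is smooth, if and only if the limit of their total volumes has the same derivative at time zero as the volume of the Ricci flow. In that case their $\mathbb{F}$-limits are smooth. No bound on the curvature tensor is assumed. We also obtain a stability estimate with the optimal linear rate.
\end{abstract}

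\maketitle

\section{Introduction}

\subsection{Background}
The Ricci flow $\partial_t g=-2\Ric$ of Hamilton \cite{H1} develops singularities, and so one looks for a notion of weak solution. Such a notion should pass to limits under weak hypotheses. It should also give back the classical solution whenever there is one. The second requirement is known as \textit{weak-strong uniqueness}. It holds, for instance, for measure-valued solutions to the Euler equations (\cite{BDS}) and for BV solutions to mean curvature flow (\cite{FHLS}). In both cases it is enforced by an energy inequality.

For Ricci flow, the first requirement is met by the class of \textit{super Ricci flows} $\partial_t g\geq -2\Ric$ of McCann-Topping \cite{MT}. Bamler \cite{B2} has shown that this class is precompact with respect to $\mathbb{F}$-convergence. The second requirement fails for it: if $g$ is a flat metric on a torus, then $(1+t^2)g$ is a super Ricci flow with the same initial metric and initial velocity as the static solution.

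Ricci flow has been characterized by conditions that make sense on non-smooth spaces (see Haslhofer-Naber \cite{HN}, Sturm \cite{St}, Lakzian \cite{La}). There is also a stability theory for solutions to the equation itself, under $C^0$-small perturbations (Simon \cite{Si}, Koch-Lamm \cite{KL}) and through three dimensional singularities (Bamler-Kleiner \cite{BK}). Non-collapsed limits of Ricci flows are smooth off a small set (Bamler \cite{B3}, Fang-Li \cite{FL}). These stability and regularity results rely on the smoothing effect of the equation, which is not available for flows that only satisfy inequalities.

\subsection{Aim and setting}
For a time-dependent metric $(g_t)$ on $M$, we write $h:=-\frac12\partial_t g$ and $\HH:=\tr h$. M\"uller \cite{M} has associated with a vector field $V$ the quantity
\[
\DD(V):=\partial_t\HH-\Delta\HH-2|h|^2+4\Div h(V)-2\langle\nabla\HH,V\rangle+2(\Ric-h)(V,V).
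\]
The condition $\DD\geq0$, meaning $\DD(V)\geq 0$ for all $V$, implies
\begin{equation}\label{eq:two}
\Ric\geq h,\qquad (\partial_t-\Delta)\HH\geq 2|h|^2.
\end{equation}
It holds for Ricci flow, for static manifolds with $\Ric\geq0$, and for Ricci flow coupled with harmonic map heat flow. Flaim-Hupp \cite{FH} have characterized it by optimal transport. Kunikawa-Sakurai \cite{KS} have taken up the regularity problem for $\mathbb{F}$-limits of such flows, and have extended Bamler's almost splitting and quantitative stratification theorems to them. These limits need not be smooth, as the static case shows.

Our aim is to show that $\DD\geq0$ serves as an energy inequality for Ricci flow. The starting point is the following consequence of \eqref{eq:two}, where $R$ is the scalar curvature and $m_t$ is the volume measure:
\[
\frac{d}{dt}\int_M(R-\HH)\,dm_t\leq\int_M\langle 2h-\HH g,\Ric-h\rangle\,dm_t.
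\]
By the Gr\"onwall lemma, a single smooth flow with $\DD\geq0$ and $\HH=R$ at time zero is a Ricci flow. This argument says nothing about limits, since neither $h$ nor $\int_M R\,dm_t$ is controlled along a sequence.

All manifolds in this paper are closed, connected, oriented and of dimension $n\geq2$. We fix a smooth Ricci flow $(\bM,(\bg_t)_{t\in[0,T]})$, and put a bar on the objects belonging to it. For $A\geq1$, a smooth flow $(M,(g_t)_{t\in[0,T]})$ together with a smooth map $\phi_0:M\to\bM$ is called \textit{$A$-admissible} if the following hold:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item $\DD\geq0$ and $\HH(\cdot,0)\geq-A$;
\item the Nash entropy satisfies $\NN_{(x,t)}(t)\geq-A$ for all $(x,t)\in M\times(0,T]$;
\item $\phi_0$ has degree one, $|d\phi_0|\leq A$ with respect to $g_0,\bg_0$, and $m_0(M)\leq A$.
\end{enumerate}
If $M=\bM$, $\phi_0=\id$, and $g_0$ is bi-Lipschitz to $\bg_0$ with a fixed, possibly large, constant, then (2) and (3) are automatic (Remark \ref{rem:auto}). The \textit{distortion} of a map $\phi:M\to\bM$ at time $t$ is
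\[
\ee_t(\phi):=\int_M|\phi^*\bg_t-g_t|\,dm_t+|m_t(M)-\bmm_t(\bM)|.
\]

\subsection{Results and organization}
Our main result is Theorem \ref{thm:main}. Take a sequence of $A$-admissible flows with $\ee_0(\phi^i_0)\to0$, and let $\VV(t)$ be the upper limit of their total volumes. The lower right derivative of $\VV$ at zero is always at least $-\int_{\bM}\bR\,d\bmm_0$. We prove that the single equality
\[
\VV'(0)=-\int_{\bM}\bR\,d\bmm_0
\]
forces the sequence to converge to $(\bg_t)$ on all of $[0,T]$, both in distortion and in the $\mathbb{F}$-sense.

The underlying estimate is Theorem \ref{thm:stability}. When $g_0=\bg_0$, it says that the distortion at all later times is at most a constant multiple of $\int_M(R-\HH)\,dm_0$, provided this number is small. To our knowledge, these are the first stability results for a general Ricci flow within a class defined by one-sided inequalities. We do not construct flows through singularities, and we make no claim beyond the first singular time of $(\bg_t)$.

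In Section \ref{sec:pre}, we recall heat kernel estimates and study maps of degree one. In Section \ref{sec:hmf}, we compare the two flows by harmonic map heat flow. This is the usual gauge for uniqueness questions (\cite{H2}), and Lee-Tam \cite{LT} have used it to control the singular values of rough maps. The first inequality in \eqref{eq:two} bounds these singular values from above. A lower bound then follows from an upper bound on the volume, as in Allen-Perales-Sormani \cite{APS}.

In Section \ref{sec:stability}, we obtain this volume bound from the second inequality in \eqref{eq:two}, and prove Theorem \ref{thm:stability}. In Section \ref{sec:F}, we pass from distortion to $\mathbb{F}$-distance. In Section \ref{sec:layer}, we recover information on $\HH$ from the total volume. In Section \ref{sec:main}, we prove Theorem \ref{thm:main} and discuss sharpness.

\section{Preliminaries}\label{sec:pre}

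\subsection{Convention and notation}
Until Section \ref{sec:main}, we fix an $A$-admissible flow and put $\Lambda:=2(A+n)$. The letter $C$ stands for positive constants depending only on $(\bM,(\bg_t)_{t\in[0,T]})$ and $A$. So do the constants implicit in $O(\cdot)$, and $C_1,t_*,\eps_*,\bar\eps,\bar\omega$ below.

We set $\square:=\partial_t-\Delta$ and $\square^*:=-\partial_t-\Delta+\HH$. Since $\partial_t(dm_t)=-\HH\,dm_t$,
\begin{equation}\label{eq:duhamel}
\frac{d}{dt}\int_M u_1u_2\,dm_t=\int_M\left(u_2\,\square u_1-u_1\,\square^*u_2\right)dm_t.
\end{equation}
By \eqref{eq:two} and the maximum principle, $\HH\geq-A$ at all times. Hence $m_t(M)\leq C$, and the function
\[
y(t):=m_t(M)-\bmm_t(\bM)
\]
satisfies $y'\leq C$.

\subsection{Heat kernels}
Let $G(x,t;\cdot,s)$ be the heat kernel, and let $\nu_{(x,t);s}:=G(x,t;\cdot,s)\,m_s$. Writing $G(x,t;\cdot,t-\tau)=(4\pi\tau)^{-n/2}e^{-f}$, the Nash entropy is
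\[
\NN_{(x,t)}(\tau):=\int_M f\,d\nu_{(x,t);t-\tau}-\frac n2.
\]
We use the following known facts, which for Ricci flow go back to Perelman \cite{P} and Bamler \cite{B1}. For (1)--(3), see \cite[Lemma 4.1, Propositions 5.2, 3.1, 3.2]{KS}. For (4), see \cite{GPT}.

\begin{prop}\label{prop:known}
Assume $\DD\geq0$ and $\HH\geq-A$, and let $0\leq s<t\leq T$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item $\NN_{(x,t)}(\tau)$ is non-increasing in $\tau$, and
\[
\NN_{(x,t)}(\tau)\geq\int_M\left(\tau(|\nabla f|^2+\HH)+f-n\right)d\nu_{(x,t);t-\tau}.
\]
\item $G(x,t;\cdot,s)\leq C(t-s)^{-n/2}\exp(-\NN_{(x,t)}(t-s))$.
\item The $L^1$-Wasserstein distance satisfies $W_1(\nu_{(x,t);s},\nu_{(x',t);s})\leq d_t(x,x')$. Moreover, there is $z\in M$ with $\int_M d_s^2(z,\cdot)\,d\nu_{(x,t);s}\leq H_n(t-s)$, where $H_n$ depends only on $n$. We call $(z,s)$ a center of $(x,t)$.
\item If $u=e^{-f}$ solves $\square^*u=0$, then
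\[
\frac{d}{dt}\int_M(|\nabla f|^2+\HH)u\,dm_t=\int_M\left(2|h+\nabla^2f|^2+\DD(\nabla f)\right)u\,dm_t.
\]
\end{enumerate}
\end{prop}

For an admissible flow, (1) and (2) give
\begin{equation}\label{eq:HK}
G(x,t;\cdot,s)\leq C(t-s)^{-n/2}.
\end{equation}

\begin{rem}\label{rem:auto}
Suppose that $M=\bM$, $L^{-1}\bg_0\leq g_0\leq L\bg_0$ and $\HH(\cdot,0)\geq-L$. The logarithmic Sobolev inequality on $(M,g_0)$ and Proposition \ref{prop:known} (1) with $\tau=t$ bound $\NN_{(x,t)}(t)$ from below in terms of $\bg_0,L,T$. Thus, if $\DD\geq0$, the flow is admissible with $\phi_0=\id$ and a constant $A$ depending only on these data.
\end{rem}

\subsection{Maps of degree one}
In this subsection the time is fixed and omitted. Let $\phi:M\to\bM$ be a smooth map of degree one with $|d\phi|\leq\Lambda$. Let $\ee$ be its distortion and $J$ its signed Jacobian. We set
\[
E:=\phi^*\bg-g,\qquad P:=d\phi\circ(d\phi)^*,\qquad p:=\tr\,(P-\id)_+.
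\]
Here $P$ is a symmetric endomorphism of $\phi^*T\bM$. Its eigenvalues are the squares of the singular values of $d\phi$, so $|P-\id|=|E|\leq C$ and $p\leq C|E|$.

For a function $\psi$ on $\bM$, we write $\psi^\phi:=\psi\circ\phi$. For every covariant $2$-tensor $S$ on $\bM$ we have $\tr\phi^*S=\langle S,P\rangle$, and hence
\begin{equation}\label{eq:trace}
\left|\tr\phi^*S-(\tr S)^\phi\right|\leq|S|^\phi\,|E|.
\end{equation}

\begin{lem}\label{lem:degree}
There is $C_1>0$ such that
\begin{equation}\label{eq:coercive}
\ee+\int_M|1-J|\,dm\leq C\left(y+C_1\int_M p\,dm\right)\leq C\ee.
\end{equation}
Moreover, let $v:=\tr\nabla d\phi$. For every bounded Borel function $\psi$ and every smooth $1$-form $\xi$ on $\bM$,
\begin{equation}\label{eq:transfer}
\left|\int_M\psi^\phi\,dm-\int_{\bM}\psi\,d\bmm\right|\leq C\ee\sup|\psi|,\qquad
\left|\int_M\xi(v)\,dm\right|\leq C\ee\sup|\nabla\xi|.
\end{equation}
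\end{lem}
\begin{proof}
Let $\sigma$ be the minimum of $1$ and the singular values of $d\phi$. Then $|J|\leq\sigma+Cp$ and $|E|\leq C(1-\sigma+p)$. Therefore, for $C_1$ large,
\[
|E|+|1-J|\leq C(1-J+C_1p).
\]
Since the degree is one, $\int_M\psi^\phi J\,dm=\int_{\bM}\psi\,d\bmm$. In particular, $\int_M(1-J)\,dm=y$. This yields \eqref{eq:coercive}, and then the first estimate in \eqref{eq:transfer}.

For the second, we integrate $\Div(\phi^*\xi)=\xi(v)+\tr\phi^*(\nabla\xi)$. We then use \eqref{eq:trace}, the first estimate, and $\int_{\bM}\Div\xi\,d\bmm=0$.
\end{proof}

We next transfer functions from $M$ to $\bM$. Let $N$ be the multiplicity function of $\phi$, and let $\BB\subset\bM$ be the union of $\{N\geq2\}$ and the set of critical values. We have $N\geq1$, and the area formula gives
\[
\int_{\bM}(N-1)\,d\bmm=\int_M(|J|-J)\,dm\leq C\ee.
\]
Together with \eqref{eq:coercive}, this implies
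\begin{equation}\label{eq:bad}
\int_{\BB}N\,d\bmm+m(\phi^{-1}(\BB))\leq C\ee.
\end{equation}

For a Lipschitz function $\zeta$ on $M$, define $\hat\zeta$ on regular values by summing $\zeta\sgn J$ over the fiber. Let $\check\zeta:=\zeta\circ\phi^{-1}$ outside $\BB$ and $\check\zeta:=0$ on $\BB$. These two functions agree outside $\BB$, and so
\begin{equation}\label{eq:hatcheck}
\int_{\bM}|\hat\zeta-\check\zeta|\,d\bmm\leq C\ee\sup|\zeta|.
\end{equation}
For every $(n-1)$-form $\alpha$ on $\bM$, we have $\int_{\bM}\hat\zeta\,d\alpha=-\int_M d\zeta\wedge\phi^*\alpha$. Hence $\hat\zeta$ has bounded variation, and as measures
\begin{equation}\label{eq:BV}
|D\hat\zeta|\leq\phi_*\left((1+C|E|)\,|\nabla\zeta|\,m\right).
\end{equation}

For $\ell\in(0,1]$, let $k_\ell$ denote both the operator $e^{\ell^2\Delta}$ of the fixed metric $\bg$ and its kernel. We use the following standard estimates for a function $\psi$ of bounded variation:
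\begin{equation}\label{eq:mollify}
\iint k_\ell(a,a')\,|\psi(a)-\psi(a')|\,d\bmm\,d\bmm\leq C\ell\,|D\psi|(\bM),\qquad
|\nabla k_\ell\psi|\leq e^{C\ell^2}k_\ell|D\psi|.
\end{equation}

\begin{lem}\label{lem:Poincare}
Let $\zeta\in C^\infty(M)$ satisfy $|\zeta|\leq2$, and let $\ell\in(0,1]$. Then
\[
\int_M\zeta^2\,dm\leq C\ell^2\int_M|\nabla\zeta|^2\,dm+C\sup_\psi\int_M\zeta\,\psi^\phi\,dm+C\ee,
\]
where $\psi$ ranges over the smooth functions on $\bM$ with $|\psi|\leq1$ and $|\nabla^2\psi|\leq\ell^{-2}$.
\end{lem}
\begin{proof}
Put $\eta:=\zeta|\zeta|$. Then $|\check\zeta(a)-\check\zeta(a')|^2\leq2|\check\eta(a)-\check\eta(a')|$. By the Jensen inequality, \eqref{eq:hatcheck}, \eqref{eq:BV} and \eqref{eq:mollify},
\[
\int_{\bM}|\check\zeta-k_\ell\check\zeta|^2\,d\bmm\leq C\ell\int_M|\zeta||\nabla\zeta|\,dm+C\ee.
\]
The function $\psi:=k_\ell(\sgn k_\ell\check\zeta)$ satisfies $|\psi|\leq1$ and $|\nabla^2\psi|\leq C\ell^{-2}$. By \eqref{eq:transfer} and \eqref{eq:bad},
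\[
\int_{\bM}(k_\ell\check\zeta)^2\,d\bmm\leq2\int_{\bM}\check\zeta\,\psi\,d\bmm\leq2\int_M\zeta\,\psi^\phi\,dm+C\ee.
\]
In the same way, $\int_M\zeta^2\,dm\leq\int_{\bM}\check\zeta^2\,d\bmm+C\ee$. The lemma follows from these three estimates and the Young inequality.
\end{proof}

\section{Harmonic map heat flow}\label{sec:hmf}

Let $\phi_t:(M,g_t)\to(\bM,\bg_t)$ be the solution to
\[
\partial_t\phi=v:=\tr\nabla d\phi
\]
starting from $\phi_0$. It exists for a short time, and can be continued as long as $|d\phi|$ is bounded. Let $T_\phi\leq T$ be the largest time such that it exists on $[0,T_\phi]$ with $|d\phi|\leq\Lambda$. Then either $T_\phi=T$, or $\max|d\phi|=\Lambda$ at time $T_\phi$.

On $[0,T_\phi]$ we use the notation of the previous section, and set
\begin{align*}
\ee(t)&:=\ee_t(\phi_t),& \ee(s,t)&:=\sup_{[s,t]}\ee,\\
W&:=\HH-\bR^\phi,& b&:=|\nabla d\phi|^2+\langle\Ric-h,\phi^*\bg\rangle.
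\end{align*}
Both terms of $b$ are non-negative, and $|v|^2\leq nb$. For a time-dependent function $\psi$ on $\bM$, the chain rule and \eqref{eq:trace} give
\begin{align}
\square(\psi^\phi)&=(\bar\square\psi)^\phi+O\left(|\nabla^2\psi|^\phi\,|E|\right),\label{eq:chain1}\\
\square^*(\psi^\phi)&=(\bar\square^*\psi)^\phi+W\psi^\phi-2\,d\psi(v)+O\left(|\nabla^2\psi|^\phi\,|E|\right).\label{eq:chain2}
\end{align}

\begin{prop}\label{prop:hmf}
There is $t_*>0$ such that $T_\phi\geq t_*$. For $0\leq s<t\leq T_\phi$, we have
\begin{align}
\int_M p\,dm_t&\leq C\ee(s)+C\int_s^t\ee(\sigma)\,d\sigma,\label{eq:p1}\\
\int_s^t\!\int_M b\,dm_\sigma d\sigma&\leq C\ee(s,t)+C\int_s^t\!\int_M|W||E|\,dm_\sigma d\sigma,\label{eq:dissipation}\\
p(\cdot,t)&\leq Ct^{-n/2}\,\ee(0,t)+C\ee(0,t)^{1/n}.\label{eq:p2}
\end{align}
Furthermore, there is $\eps_*>0$ such that $\ee(0,T_\phi)\leq\eps_*$ implies $T_\phi=T$.
\end{prop}
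\begin{proof}
Let $\{e_i\}$ be an orthonormal frame with $\partial_te_i=h(e_i)$, and put $\phi_i:=d\phi(e_i)$ and $\phi_{ij}:=\nabla d\phi(e_i,e_j)$. On $\phi^*T\bM$ we use the time derivative $D_t:=\nabla_t-\overline{\Ric}$, which is compatible with $\bg_t$. Summing over repeated indices, we have
\begin{align*}
D_t\phi_i&=\nabla_iv+h_{ij}\phi_j-\overline{\Ric}(\phi_i),\\
(\Delta d\phi)(e_i)&=\nabla_iv+\Ric_{ij}\phi_j-\overline{\mathrm{Rm}}(\phi_i,\phi_j)\phi_j,
\end{align*}
where $\Delta$ is the rough Laplacian. Define $K(X):=\overline{\mathrm{Rm}}(X,\phi_j)\phi_j-\overline{\Ric}(X)$. It is symmetric and linear in $P-\id$, so $|K|\leq C|E|$. Since $P=\phi_i\otimes\phi_i$,
\begin{equation}\label{eq:Bochner}
(D_t-\Delta)P=-2\phi_{ij}\otimes\phi_{ij}-2(\Ric-h)_{ij}\,\phi_i\otimes\phi_j+KP+PK.
\end{equation}

The trace of \eqref{eq:Bochner} gives $\square(|d\phi|^2-n)\leq-2b+C|E|$. By the maximum principle, $|d\phi|^2\leq A^2+Ct$ on $[0,T_\phi]$, which provides $t_*$. Integrating the same inequality, and using $|d\phi|^2-n=\tr E$ and $|\HH|\leq|W|+C$, we obtain \eqref{eq:dissipation}.

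Let $\eta\geq0$ be a smooth convex function on $\mathbb{R}$ with $0\leq\eta'\leq1$. Then $\tr\eta(P)$ is a convex function of $P$. The first two terms on the right of \eqref{eq:Bochner} are non-positive definite, and hence
\[
\square\tr\eta(P)\leq\langle\eta'(P),(D_t-\Delta)P\rangle\leq C|E|.
\]
We integrate this against $m_t$, use $\HH\geq-A$, and let $\eta(\lambda)\to(\lambda-1)_+$. This proves \eqref{eq:p1}. Integrating against $\nu_{(x,t);\sigma}$ instead, we get
\[
p(x,t)\leq\int_M p\,d\nu_{(x,t);0}+C\int_0^t\!\int_M|E|\,d\nu_{(x,t);\sigma}\,d\sigma.
\]
By \eqref{eq:HK},
\begin{equation}\label{eq:Enu}
\int_M|E|\,d\nu_{(x,t);\sigma}\leq C\min\{1,\ee(\sigma)(t-\sigma)^{-n/2}\}\leq C\ee(\sigma)^{1/n}(t-\sigma)^{-1/2},
\end{equation}
and \eqref{eq:p2} follows. Finally, if $\ee(0,T_\phi)$ is small, then $T_\phi\geq t_*$ and \eqref{eq:p2} give $|d\phi|^2\leq n+1<\Lambda^2$ at time $T_\phi$. Thus $T_\phi=T$.
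\end{proof}

\section{Stability}\label{sec:stability}

We measure the deviation from Ricci flow at time $s$ by
\[
\eps(s):=\ee(s)+\int_M(\bR^\phi-\HH)_+\,dm_s.
\]
This section is devoted to the following estimate.

\begin{thm}\label{thm:stability}
There is $\bar\eps>0$ such that every $A$-admissible flow with $\eps(0)\leq\bar\eps$ satisfies $T_\phi=T$ and
\[
\sup_{t\in[0,T]}\ee_t(\phi_t)+\int_0^T\!\int_M\left(b+\min\{|W|,W^2\}\right)dm_t\,dt\leq C\eps(0).
\]
\end{thm}

\subsection{Evolution of the scalar curvature defect}
We need a lower bound for $W$. Its source term $2|h|^2-2|\overline{\Ric}|^2$ has no sign. We will show that, up to controlled errors, it is bounded from below by derivatives of controlled quantities.

Write $S:=\overline{\Ric}$, and define
\[
q:=\tr\phi^*S-\bR^\phi,\quad Z:=W-2q,\quad U:=S(v,\phi_i)e_i,\quad Y:=2\nabla q-4U.
\]
By \eqref{eq:trace}, applied to $S$ and to its covariant derivatives, $|q|\leq C|E|$ and $|\nabla q|\leq C(|E|+|\nabla d\phi|)$. Therefore
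\begin{equation}\label{eq:Y}
Z\geq-C,\qquad|Y|^2\leq C(|E|+b).
\end{equation}

\begin{lem}\label{lem:Z}
We have $\square Z\geq\Div Y+2\,d\bR(v)-C(|E|+b)$.
\end{lem}
\begin{proof}
Recall that $\bar\square\bR=2|S|^2$. We also have $|h|^2\geq2\langle h,\phi^*S\rangle-|\phi^*S|^2$ and $|\phi^*S|^2=|S|^2+O(|E|)$, where $S$ is evaluated at $\phi$. From \eqref{eq:two} and \eqref{eq:chain1}, we deduce
\begin{equation}\label{eq:W}
\square W\geq2|h|^2-2|S|^2-C|E|\geq4\langle h,\phi^*S\rangle-4|S|^2-C|E|.
\end{equation}

Put $S':=\partial_tS+\nabla_vS$. Direct differentiation gives
\begin{align*}
\partial_t\tr\phi^*S&=2\langle h,\phi^*S\rangle+\tr\phi^*S'+2S(\nabla_iv,\phi_i),\\
\partial_t(\bR^\phi)&=2|S|^2+\tr S'.
\end{align*}
By \eqref{eq:trace}, the two traces of $S'$ differ by $O((1+|v|)|E|)$. By \eqref{eq:trace} and the contracted second Bianchi identity,
\begin{align*}
\Div U&=S(\nabla_iv,\phi_i)+S(v,v)+(\nabla_{\phi_i}S)(v,\phi_i)\\
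&=S(\nabla_iv,\phi_i)+\tfrac12\,d\bR(v)+O(|E|+b).
\end{align*}
It follows that
\[
2\langle h,\phi^*S\rangle-2|S|^2=\partial_tq-2\Div U+d\bR(v)+O(|E|+b).
\]
We insert this into \eqref{eq:W}, and use $\square Z=\square W-2\partial_tq+2\Delta q$.
\end{proof}

Integrating Lemma \ref{lem:Z} over $M$ would produce the term $-\HH Z$, which grows quadratically and has the wrong sign. We therefore split $Z=\beta+\Theta$, where
\[
\beta:=1-e^{-Z},\qquad\Theta:=Z-1+e^{-Z}\geq0.
\]
Since $Z\geq-C$, the function $\beta$ is bounded and $\Theta$ is comparable to $\min\{|Z|,Z^2\}$. In particular,
\begin{equation}\label{eq:Theta}
\beta^2+|\beta W|+|W||E|+\min\{|W|,W^2\}\leq C(\Theta+|E|).
\end{equation}
Put $X(s,t):=\int_s^t\int_M\Theta\,dm_\sigma d\sigma$. Then \eqref{eq:dissipation} becomes
\begin{equation}\label{eq:dissipation2}
\int_s^t\!\int_M b\,dm_\sigma d\sigma\leq C\left(\ee(s,t)+X(s,t)\right).
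\end{equation}

\begin{lem}\label{lem:beta}
For $0\leq s\leq t\leq T_\phi$, we have
\[
\int_M\beta\,dm_t\geq-C\left(\eps(s)+\ee(s,t)+X(s,t)\right).
\]
\end{lem}
\begin{proof}
We have $\square\beta=e^{-Z}(\square Z+|\nabla Z|^2)$ and
\[
e^{-Z}\Div Y=\Div(e^{-Z}Y)+e^{-Z}\langle Y,\nabla Z\rangle.
\]
Hence Lemma \ref{lem:Z}, \eqref{eq:Y} and the Young inequality imply
\begin{equation}\label{eq:beta}
\square\beta\geq\Div((1-\beta)Y)+2(1-\beta)\,d\bR(v)-C(|E|+b).
\end{equation}

Let $w$ solve $\bar\square^*w=0$ on $\bM\times[s,t]$ with $w(\cdot,t)=1$. It is positive, and bounded in $C^2$ by $C$. By \eqref{eq:chain2} and \eqref{eq:Theta},
\[
|\beta\,\square^*(w^\phi)|\leq C(|E|+b+\Theta).
\]
The same bound holds for $|\beta||Y|$ and $|\beta||v|$. Thus \eqref{eq:duhamel} and \eqref{eq:beta} give
\[
\frac{d}{d\sigma}\int_M\beta w^\phi\,dm_\sigma\geq\int_M\left(2w^\phi d\bR(v)-\langle Y,\nabla w^\phi\rangle-C(|E|+b+\Theta)\right)dm_\sigma.
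\]

It remains to treat the first two terms on the right. Since $\Delta w^\phi=O(1+|v|)$,
\[
\left|\int_M\langle\nabla q,\nabla w^\phi\rangle\,dm_\sigma\right|=\left|\int_Mq\,\Delta w^\phi\,dm_\sigma\right|\leq C\int_M(|E|+b)\,dm_\sigma.
\]
Also, $\langle U,\nabla w^\phi\rangle=S(v,P\nabla w)=S(v,\nabla w)+O(|v||E|)$. What is left is the integral of $\xi(v)$ for the $1$-form $\xi:=2w\,d\bR+4S(\cdot,\nabla w)$ on $\bM$. By \eqref{eq:transfer}, this integral is $O(\ee(\sigma))$.

We now integrate over $[s,t]$ and use \eqref{eq:dissipation2}. At time $s$ we have $\beta_-\leq CZ_-\leq C(W_-+|E|)$, and so $\int_M\beta w^\phi\,dm_s\geq-C\eps(s)$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}
The remainder $\Theta$ is controlled by the loss of volume that it causes.

\begin{prop}\label{prop:Gronwall}
For every $s\in[0,T_\phi]$, we have $\ee(s,T_\phi)+X(s,T_\phi)\leq C\eps(s)$.
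\end{prop}
\begin{proof}
Put $\Phi(t):=\ee(s,t)+X(s,t)$. By \eqref{eq:transfer} and $|q|\leq C|E|$,
\[
y'(t)=-\int_M\HH\,dm_t+\int_{\bM}\bR\,d\bmm_t=-\int_M(\beta+\Theta)\,dm_t+O(\ee(t)).
\]
Lemma \ref{lem:beta} therefore gives
\[
y(t)+X(s,t)\leq C\eps(s)+C\int_s^t\Phi(\sigma)\,d\sigma.
\]
We add $C_1$ times \eqref{eq:p1}, and apply \eqref{eq:coercive}. The result is
\[
\ee(t)+X(s,t)\leq C\eps(s)+C\int_s^t\Phi(\sigma)\,d\sigma.
\]
The right hand side is non-decreasing in $t$, so twice this quantity bounds $\Phi(t)$. The Gr\"onwall lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Proposition \ref{prop:Gronwall}, $\ee(0,T_\phi)\leq\eps_*$ if $\bar\eps$ is small. Hence $T_\phi=T$ by Proposition \ref{prop:hmf}. The estimate follows from Proposition \ref{prop:Gronwall}, \eqref{eq:Theta} and \eqref{eq:dissipation2}.
\end{proof}

\section{Distance between metric flows}\label{sec:F}

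Fix $(x_0,t_0)\in M\times(0,T]$, and put $\mu_t:=\nu_{(x_0,t_0);t}$ and $\bar\mu_t:=\bar\nu_{(\phi_{t_0}(x_0),t_0);t}$. With these measures, the two flows are metric flow pairs over $[0,t_0]$.

By definition (\cite[Section 5]{B2}), their $\mathbb{F}$-distance is at most $r$ if the following holds. Outside a set of times of measure at most $r^2$, there are isometric embeddings of the two time-slices into a common metric space, and couplings $\pi_t$ of $\mu_t$ and $\bar\mu_t$, such that
\begin{equation}\label{eq:F}
\int_{M\times\bM}W_1(\nu_{(x,t);s},\bar\nu_{(a,t);s})\,d\pi_t(x,a)\leq r\qquad\text{for all such times } s\leq t.
\end{equation}

\begin{prop}\label{prop:F}
For every $\delta>0$ there is $\eps>0$, depending only on $\delta$, $A$ and $(\bg_t)$, such that the following holds: If $T_\phi=T$ and $\ee(0,T)\leq\eps$, then for every $(x_0,t_0)$ the $\mathbb{F}$-distance is at most $C\delta$.
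\end{prop}
\begin{proof}
We may assume that $\delta$ is small. We first compare heat kernels. Let $\psi$ solve $\bar\square\psi=0$ with $1$-Lipschitz data at time $s$. Then $|\nabla^2\psi|\leq C(\sigma-s)^{-1/2}$ at time $\sigma$. By \eqref{eq:chain1} and \eqref{eq:Enu},
\[
\left|\psi^\phi(x,t)-\int_M\psi^\phi\,d\nu_{(x,t);s}\right|\leq C\eps^{1/n}\int_s^t\frac{d\sigma}{\sqrt{(\sigma-s)(t-\sigma)}}.
\]
By the Kantorovich-Rubinstein duality, for all $x\in M$ and $s\leq t$,
\begin{equation}\label{eq:kernel}
W_1\left((\phi_s)_*\nu_{(x,t);s},\,\bar\nu_{(\phi_t(x),t);s}\right)\leq C\eps^{1/n}.
\end{equation}

We next compare distances at a time $s\in[\delta^2,t_0-\delta^2]$. Let $\Omega$ be the set of $z\in M$ such that $(z,s)$ is a center of some point at time $s+\delta^2$. The Chebyshev inequality, \eqref{eq:HK} and the semigroup property give
\begin{equation}\label{eq:Omega}
m_s(B_z)\geq C^{-1}\delta^n\quad(z\in\Omega),\qquad\int_Md_s(\cdot,\Omega)\,d\mu_s\leq C\delta,
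\end{equation}
where $B_z$ is the $g_s$-ball of radius $\sqrt{2H_n}\,\delta$ around $z$.

Let $z,z'\in\Omega$. Put $L:=\operatorname{diam}(\bM,\bg_s)+1$, $\zeta:=\min\{d_s(z,\cdot),L\}$ and $\chi:=k_\ell\hat\zeta$. From \eqref{eq:transfer}--\eqref{eq:mollify}, we obtain
\[
|\nabla\chi|\leq e^{C\ell^2}(1+C\ell^{-n}\eps),\qquad\int_M|\zeta-\chi^\phi|\,dm_s\leq C\ell+C\ell^{-n}\eps.
\]
We choose first $\ell$ and then $\eps$ small. Then $\chi$ is $(1+\delta)$-Lipschitz. By \eqref{eq:Omega}, both $B_z$ and $B_{z'}$ contain a point where $|\zeta-\chi^\phi|\leq\delta$. It follows that
\[
\min\{d_s(z,z'),L\}\leq\bar d_s(\phi_s(z),\phi_s(z'))+C\delta<L.
\]
On the other hand, $\phi_s$ is $(1+\delta)$-Lipschitz by \eqref{eq:p2} if $\eps$ is small. Hence $\phi_s$ changes distances on $\Omega$ by at most $C\delta$. We can thus extend $d_s$ and $\bar d_s$ to a metric on $M\sqcup\bM$ by
\[
d(x,a):=\inf_{z\in\Omega}\left(d_s(x,z)+C\delta+\bar d_s(\phi_s(z),a)\right).
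\]
By \eqref{eq:Omega}, this metric satisfies $\int_Md(x,\phi_s(x))\,d\mu_s(x)\leq C\delta$.

By \eqref{eq:kernel}, there are couplings $\pi_t$ with $\int\bar d_t(\phi_t(x),a)\,d\pi_t\leq C\eps^{1/n}$. By \eqref{eq:kernel} again and Proposition \ref{prop:known} (3), the integrand of \eqref{eq:F} is at most
\[
\int_Md(x',\phi_s(x'))\,d\nu_{(x,t);s}(x')+C\eps^{1/n}+\bar d_t(\phi_t(x),a).
\]
Its integral with respect to $\pi_t$ is at most $C\delta+C\eps^{1/n}$. The excluded times have measure at most $2\delta^2$, and the proof is complete.
\end{proof}

\section{Initial layer}\label{sec:layer}

Theorem \ref{thm:stability} requires information on $\HH$ at one time. We now recover it from the distortion alone. The difficulty is that volume could be created on most of $M$ and absorbed by a small set where $\HH$ is very large. We exclude this by Proposition \ref{prop:known} (4).

\begin{prop}\label{prop:layer}
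There is $\bar\omega>0$ such that the following holds: Let $0<\tau\leq\omega\leq\bar\omega$, and assume $\ee(0,4\tau)\leq\omega\tau$. Then $\eps(t_1)\leq C\omega^{1/4}$ for some $t_1\in[3\tau,4\tau]$.
\end{prop}

Throughout this section we work under these assumptions, with $\bar\omega\leq\min\{1,t_*/4\}$ small. We have $|\HH|\leq\HH+2A$ and
\[
\int_0^{4\tau}\!\int_M\HH\,dm_s\,ds=m_0(M)-m_{4\tau}(M)\leq C\tau.
\]
Together with \eqref{eq:dissipation}, this gives
\begin{equation}\label{eq:apriori}
\int_0^{4\tau}\!\int_M\left(|\HH|+|W|+b\right)dm_s\,ds\leq C\tau.
\end{equation}
We fix $t_1\in[3\tau,4\tau]$ with $\int_M\HH\,dm_{t_1}\leq C$.

\subsection{Conjugate heat flows}

\begin{lem}\label{lem:conjugate}
Let $\square^*u=0$ and $\bar\square^*\bar u=0$ on $[0,t_1)$. Assume that their terminal data at time $t_1$ take values in $[0,1]$, are smooth and Borel respectively, and satisfy $u=\bar u^\phi$ outside $\phi^{-1}(\BB)$. Then
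\[
\int_0^\tau\!\int_M(u-\bar u^\phi)^2\,dm_s\,ds\leq C\omega^{1/2}\tau^2.
\]
\end{lem}
\begin{proof}
By the maximum principle, $0\leq u,\bar u\leq2$. On $[0,2\tau]$, interior estimates on $\bM$ give
\begin{equation}\label{eq:interior}
|\nabla\bar u|^2+|\nabla^2\bar u|\leq C\tau^{-1}.
\end{equation}
Put $\zeta:=u-\bar u^\phi$, $\kappa(s):=2-s/\tau$, and $I:=\int_0^{2\tau}\int_M\kappa\zeta^2\,dm_s\,ds$.

By \eqref{eq:chain2}, $|\square^*\zeta|\leq C(|W|+\tau^{-1/2}|v|+\tau^{-1}|E|)$ on $[0,2\tau]$. Hence
\begin{align*}
\frac{d}{ds}\int_M\zeta^2\,dm_s&=\int_M\left(2|\nabla\zeta|^2+\HH\zeta^2-2\zeta\,\square^*\zeta\right)dm_s\\
&\geq\int_M\left(2|\nabla\zeta|^2-C\left(1+|W|+b+\tau^{-1}|E|+\tau^{-1}\zeta^2\right)\right)dm_s.
\end{align*}
We multiply by $\kappa^2$ and integrate over $[0,2\tau]$. In view of \eqref{eq:apriori},
\begin{equation}\label{eq:energy}
\int_0^{2\tau}\!\int_M\kappa^2|\nabla\zeta|^2\,dm_s\,ds\leq C\tau^{-1}I+C\tau.
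\end{equation}

Fix $s\in[0,2\tau)$. Let $\psi$ be a test function as in Lemma \ref{lem:Poincare}, and extend it to $[s,t_1]$ by $\bar\square\psi=0$. Its Hessian solves the Lichnerowicz heat equation, so $|\psi|\leq1$ and $|\nabla^2\psi|\leq C\ell^{-2}$ on this interval. By \eqref{eq:duhamel} and \eqref{eq:chain1}, the integral $\int_Mu\,\psi^\phi\,dm$ changes by at most $C\ell^{-2}\omega\tau^2$ between $s$ and $t_1$, while $\int_{\bM}\bar u\,\psi\,d\bmm$ is constant. At time $t_1$ these two integrals differ by $O(\omega\tau)$, due to \eqref{eq:transfer} and \eqref{eq:bad}. Applying \eqref{eq:transfer} at time $s$, we obtain
\[
\int_M\zeta\,\psi^\phi\,dm_s\leq C\omega\tau(1+\ell^{-2}\tau).
\]

We now use Lemma \ref{lem:Poincare} with $\ell^2:=\omega^{1/2}\tau\kappa(s)$, and multiply by $\kappa$. This gives
\[
\kappa\int_M\zeta^2\,dm_s\leq C\omega^{1/2}\tau\kappa^2\int_M|\nabla\zeta|^2\,dm_s+C\omega^{1/2}\tau.
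\]
By \eqref{eq:energy}, $I\leq C\omega^{1/2}I+C\omega^{1/2}\tau^2$. For small $\bar\omega$ the first term on the right is absorbed. Since $\kappa\geq1$ on $[0,\tau]$, the lemma follows.
\end{proof}

Let $u_0=e^{-f}$ be the solution to $\square^*u_0=0$ with $u_0(\cdot,t_1)=1$.

\begin{lem}\label{lem:sink}
We have
\[
\int_{\tau/2}^\tau\int_{\{u_0\geq1/4\}}W^2\,dm_s\,ds\leq C,\qquad
\int_{\tau/2}^\tau\int_{\{u_0<1/4\}}|W|\,dm_s\,ds\leq C\omega^{1/4}\tau.
\]
\end{lem}
\begin{proof}
The integrals $\int_M\HH u_0\,dm_s$ and $\int_M(|\nabla f|^2+\HH)u_0\,dm_s$ are at least $-C$ at time $0$ and at most $C$ at time $t_1$. By \eqref{eq:two}, \eqref{eq:duhamel} and Proposition \ref{prop:known} (4),
\[
\int_0^{t_1}\!\int_M\left(|h|^2+|h+\nabla^2f|^2\right)u_0\,dm_s\,ds\leq C.
\]
This proves the first estimate. Integration by parts gives (cf.\ \cite[Lemma 6.4]{KS})
\[
\int_M|\nabla f|^4u_0\,dm_s=\int_M\left(2\nabla^2f(\nabla f,\nabla f)+|\nabla f|^2\Delta f\right)u_0\,dm_s.
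\]
Therefore, by the Young inequality and $u_0\leq2$,
\begin{equation}\label{eq:L4}
\int_0^{t_1}\!\int_M|\nabla u_0|^4\,dm_s\,ds\leq C\int_0^{t_1}\!\int_M|\nabla^2f|^2u_0\,dm_s\,ds\leq C.
\end{equation}

The solution to $\bar\square^*\bar u_0=0$ with terminal value $1$ satisfies $\bar u_0\geq3/4$, since $t_1$ is small. Lemma \ref{lem:conjugate} thus implies
\begin{equation}\label{eq:small}
\int_0^\tau m_s(\{u_0<1/2\})\,ds\leq C\omega^{1/2}\tau^2.
\end{equation}
We choose $s_0\in[0,\tau/2]$ with $m_{s_0}(\{u_0<1/2\})\leq C\omega^{1/2}\tau$. From $\square^*u_0=0$, for almost every $s$ we have
\[
\frac{d}{ds}\int_M\left(\tfrac12-u_0\right)_+^2dm_s=2\int_{\{u_0<1/2\}}|\nabla u_0|^2\,dm_s-\int_M\HH\left(\tfrac14-u_0^2\right)_+dm_s.
\]
We integrate over $[s_0,\tau]$. The Cauchy-Schwarz inequality, \eqref{eq:L4} and \eqref{eq:small} yield
\[
\int_{s_0}^\tau\!\int_M(\HH+A+1)\left(\tfrac14-u_0^2\right)_+dm_s\,ds\leq C\omega^{1/4}\tau.
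\]
Since $|W|\leq C(\HH+A+1)$, the second estimate follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:layer}}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Let $\zeta:M\to[0,1]$ be smooth. Let $u$ and $\bar u$ solve the conjugate heat equations with terminal data $\zeta$ and $\check\zeta$ at time $t_1$. The first inequality in \eqref{eq:W} gives $\square W\geq-C$. By \eqref{eq:duhamel},
\begin{equation}\label{eq:average}
\int_MW\zeta\,dm_{t_1}\geq\frac2\tau\int_{\tau/2}^\tau\int_MWu\,dm_s\,ds-C\tau.
\end{equation}

On $[\tau/2,\tau]$, the estimates \eqref{eq:chain2}, \eqref{eq:transfer} and \eqref{eq:interior} imply
\[
\frac{d}{ds}\int_M\bar u^\phi\,dm_s=-\int_MW\bar u^\phi\,dm_s+O(\omega).
\]
By \eqref{eq:transfer}, the integral $\int_M\bar u^\phi\,dm_s$ differs from the constant $\int_{\bM}\bar u\,d\bmm_s$ by $O(\omega\tau)$. Hence
\[
\int_{\tau/2}^\tau\int_MW\bar u^\phi\,dm_s\,ds=O(\omega\tau).
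\]
On the other hand, we split the domain according to whether $u_0\geq1/4$ or not. Lemmas \ref{lem:conjugate} and \ref{lem:sink} then give
\[
\int_{\tau/2}^\tau\int_M|W||u-\bar u^\phi|\,dm_s\,ds\leq C\omega^{1/4}\tau.
\]
Thus \eqref{eq:average} yields $\int_MW\zeta\,dm_{t_1}\geq-C\omega^{1/4}$. Since $\zeta$ is arbitrary, $\int_MW_-\,dm_{t_1}\leq C\omega^{1/4}$. As $\ee(t_1)\leq\omega\tau$, this proves the proposition.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:main}

We now arrive at the main result.

\begin{thm}\label{thm:main}
Let $(\bM,(\bg_t)_{t\in[0,T]})$ be a smooth Ricci flow. Let $(M_i,(g^i_t)_{t\in[0,T]})$, together with $\phi^i_0:M_i\to\bM$, be $A$-admissible flows such that $\ee_0(\phi^i_0)\to0$. Set $\VV(t):=\limsup_{i\to\infty}m^i_t(M_i)$. Then
\begin{equation}\label{eq:lower}
\liminf_{t\searrow0}\frac{\VV(t)-\VV(0)}{t}\geq-\int_{\bM}\bR\,d\bmm_0.
\end{equation}
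Moreover, the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item the right derivative $\VV'(0)$ exists and equals $-\int_{\bM}\bR\,d\bmm_0$;
\item for all large $i$, the harmonic map heat flow $\phi^i_t$ starting from $\phi^i_0$ exists on $[0,T]$ with $|d\phi^i_t|\leq\Lambda$, and $\sup_{t\in[0,T]}\ee_t(\phi^i_t)\to0$.
\end{enumerate}
Suppose that these conditions hold. Let $t_0\in(0,T]$, and let $x_i\in M_i$ satisfy $\phi^i_{t_0}(x_i)\to a\in\bM$. Then
\[
\left(M_i,(g^i_t),(\nu^i_{(x_i,t_0);t})\right)_{t\in[0,t_0]}\longrightarrow\left(\bM,(\bg_t),(\bar\nu_{(a,t_0);t})\right)_{t\in[0,t_0]}
\]
with respect to the $\mathbb{F}$-distance.
\end{thm}
\begin{proof}
We attach the index $i$ to the quantities of the $i$-th flow, and first work on $[0,t_*]$. From $y_i'\leq C$, \eqref{eq:coercive}, \eqref{eq:p1} and the Gr\"onwall lemma, we get $\ee_i(t)\leq C(\ee_i(0)+t)$. We insert this into \eqref{eq:p1} and use \eqref{eq:coercive} again. This gives
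\begin{equation}\label{eq:short}
0\leq C^{-1}\ee_i(t)\leq y_i(t)+C(\ee_i(0)+t^2).
\end{equation}
Hence $\VV(t)\geq\bmm_t(\bM)-Ct^2$. Since $\VV(0)=\bmm_0(\bM)$, we obtain \eqref{eq:lower}.

If (2) holds, then $\VV(t)=\bmm_t(\bM)$ for all $t$, and (1) follows.

Assume (1), so that $\limsup_iy_i(t)=o(t)$ as $t\searrow0$. Since $y_i'\leq C$, a comparison on finite grids of times shows that
\[
\limsup_{i\to\infty}\,\sup_{[0,4\tau]}y_i=o(\tau)\qquad\text{as }\tau\searrow0.
\]
Let $\omega\in(0,\bar\omega]$. By \eqref{eq:short}, there is $\tau\in(0,\omega]$ such that $\ee_i(0,4\tau)\leq\omega\tau$ for all large $i$. Proposition \ref{prop:layer} provides times $t_i\in[3\tau,4\tau]$ with $\eps_i(t_i)\leq C\omega^{1/4}$. Proposition \ref{prop:Gronwall} with $s=t_i$ then gives
\[
\ee_i(0,T_{\phi^i})\leq C\omega^{1/4}.
\]
For small $\omega$, Proposition \ref{prop:hmf} shows that $T_{\phi^i}=T$. Letting $\omega\to0$, we obtain (2).

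The last assertion follows from Proposition \ref{prop:F}. Indeed, by Proposition \ref{prop:known} (3), replacing the base point $\phi^i_{t_0}(x_i)$ by $a$ changes the $\mathbb{F}$-distance by at most $\bar d_{t_0}(\phi^i_{t_0}(x_i),a)$.
\end{proof}

For a single flow that attains its initial metric only continuously, we have the following.

\begin{cor}\label{cor:single}
Let $(\bM,(g_t)_{t\in(0,T]})$ be a smooth flow with $\DD\geq0$ and $\inf\HH>-\infty$. Assume that $g_t\to\bg_0$ uniformly as $t\searrow0$, and that
\[
m_t(\bM)\leq\bmm_0(\bM)-t\int_{\bM}\bR\,d\bmm_0+o(t).
\]
Then there is a diffeomorphism $\phi$ of $\bM$ such that $g_t=\phi^*\bg_t$ for all $t\in(0,T]$.
\end{cor}
\begin{proof}
By Remark \ref{rem:auto}, Theorem \ref{thm:main} applies on every interval $[0,T']$ with $T'<T$ to $g^i_t:=g_{t+1/i}$ and $\phi^i_0:=\id$. Its condition (1) holds by the assumption and \eqref{eq:lower}. The maps $\phi^i$ have bounded differential, and the metrics $g^i$ converge smoothly for positive times. By interior estimates, a subsequence converges locally smoothly on $\bM\times(0,T)$ to a harmonic map heat flow $\phi_t$ with $\phi_t^*\bg_t=g_t$. Each $\phi_t$ is a local isometry of degree one, and hence an isometry. Its tension field vanishes, so it does not depend on $t$. The identity at $t=T$ follows by continuity.
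\end{proof}

\begin{rem}
The linear rate in Theorem \ref{thm:stability} is optimal, and condition (1) in Theorem \ref{thm:main} is not automatic. Let $\bg_0$ be the round metric on the unit sphere. For $\theta\in[0,1]$, the flow
\[
g_t:=\left(1-2(n-1)(1-\theta)t\right)\bg_0
\]
satisfies $\DD(V)=2(\Ric-h)(V,V)\geq0$. Both $\eps(0)$ and the volume difference $y(T)$ are comparable to $\theta$.
\end{rem}

\begin{rem}
The condition $\DD\geq0$ cannot be weakened to the super Ricci flow condition, as the flow $(1+t^2)g$ on a flat torus shows. Nor can the convergence be improved to smooth convergence. Take metrics $g^i$ on $S^2$ that converge uniformly to the unit round metric, whose Gauss curvatures are at least one and have maxima tending to infinity. Such metrics are obtained by smoothing spherical footballs with cone angles tending to $2\pi$. The flows $(1-2t)g^i$ satisfy all the assumptions of Theorem \ref{thm:main}, including (1), and their curvatures are unbounded at every time.
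\end{rem}

\end{document}
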